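# A Short Proof of the Manipulation Lower Bound for Belief Elicitation with Competing Incentives

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal pays experts for their forecasts and uses the forecasts to make a decision in which the experts have a private stake. Wüthrich, York and Parkes proved that every mechanism with a finite budget must sometimes miss its target decision, by an amount governed by the sensitivity of the target. We give a short, self-contained proof of this theorem, with the same hypotheses and constants. The proof follows a chain that alternates between target decisions and decisions the mechanism actually takes, and the payment terms along this chain telescope. Changing one parameter in the proof removes the logarithmic factor from the bound. As a consequence, for bounded-linear targets and small competing incentives, their adaptive-payment mechanism is optimal up to a universal constant.

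## 1 Introduction

Forecasts are usually collected because someone intends to act on them. A health agency, for instance, may ask epidemiologists how likely a severe influenza season is before it orders vaccines. If the experts care only about their fees, a strictly proper scoring rule makes honesty their best policy [Brier 1950; Savage 1971]. An expert who holds shares in a vaccine maker, however, also cares about the size of the order, and may give up some of her fee to increase it.

Wüthrich, York and Parkes [2023], henceforth WYP, determine how much harm such *competing incentives* must cause. They allow the principal to choose both how reports become a decision and how a fixed budget is divided among the experts, or *recommenders*. Their main negative result (their Theorem 1) bounds from below the error of every such mechanism. Its proof takes three auxiliary lemmas and a case analysis.

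This paper makes three contributions:

1. We prove the theorem at full strength by a short argument that uses no earlier result.
2. We obtain, from the same argument, a lower bound with no logarithmic factor.
3. We close the logarithmic gap between the lower and upper bounds of WYP for bounded-linear targets.

### 1.1 Overview of the Results

The vaccine order serves as an illustration.

**Example 1.** Each of $n$ recommenders believes that the season will be severe with some probability $Q_i$. The agency would like to order $f(Q)=\frac{\ell}{n}\sum_i Q_i$ doses, where $\ell>0$. It sees only reports $R$, orders $F(R)$ doses, and pays at most $\beta$ in fees. Recommender $i$ gains $C_i$ per dose ordered. This amount is private and may be negative, and $\sum_i|C_i|\le\gamma$. How small can the agency make $|F(R)-f(Q)|$?

#### 1.1.1 The General Lower Bound

**Theorem 1 (informal).** *For every mechanism there are beliefs and competing incentives under which every equilibrium has error at least of order $\frac{\gamma}{\beta}\Delta_f$, when $\gamma/\beta$ is small. Here $\Delta_f$ is the sensitivity of $f$.*

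Our proof rests on one comparison. Suppose a recommender with belief $q$ could report $r$ instead. If the resulting decision $F(r)$ is far from the target $f(q)$, and the misreport costs little, then the error is large for one of the two signs of her incentive. A mechanism with small error must therefore keep $F(r)$ close to $f(q)$, up to a payment term. We apply this along equally spaced profiles $z^0,z^1,z^2,\dots$ to the sequence
$$f(z^0),\ F(z^1),\ f(z^2),\ F(z^3),\ \dots,\ f(z^{2J}).$$
The decision rule disappears by the triangle inequality, and the payment terms telescope. This leaves a bound on the variation of $f$ in terms of the error and the payments at the two ends. The budget limits those payments.

#### 1.1.2 Removing the Logarithm

The definition of $\Delta_f$ includes a logarithm. In Example 1, the bounds of WYP accordingly leave a gap between $\frac{\gamma}{\beta}\frac{\ell^2}{n\log(3n)}$ and $\frac{\gamma}{\beta}\frac{\ell^2}{n}$. The gap disappears when the length of the chain is adapted to the payments.

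**Theorems 2 and 3 (informal).** *The lower bound holds without the logarithm, at the price of a larger constant. In Example 1, for small $\gamma/\beta$, the best achievable error has order exactly $\frac{\gamma}{\beta}\frac{\ell^2}{n}$.*

### 1.2 Related work

The only earlier proof of Theorem 1 that we know of is the original one [WYP, Appendix C.1]. It first bounds payments along a random walk by counting permutations (Lemma 5). It next derives an identity for scoring losses on a subdivided interval (Lemma 6). Two pigeonhole arguments then locate a profitable misreport, in terms of the sensitivity of the decision rule $F$ (Lemma 7). Finally, it distinguishes whether or not $F$ is uniformly close to $f$, and solves an inequality to transfer the bound from $F$ to $f$. We keep three ideas from that proof: a prior with a single interested recommender, the subdivision of a step into equal parts, and the harmonic bound on payments along the walk.

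Experts with a stake in the decision were studied earlier by Boutilier [2012]. He characterizes truthful compensation when the stake is known, and bounds misreports from above when it is uncertain. Lovén and Tarkoma [2026] fix the scoring rule for one agent and design the approval rule. Cowgill [2026] shows that exact truthfulness, with two possible stakes at every belief, forces a mechanism that asks only for beliefs to ignore them. These works address different questions from the worst-case error under a budget shared by many recommenders.

Our elementary tools are standard. Bounding a scoring loss by a change in slope reflects the convexity behind proper scoring rules and incentive compatibility [Savage 1971; Rochet 1987; Gneiting and Raftery 2007]. Testing one decision against two nearby targets resembles the two-point method of Le Cam [1973]. Conditioning on an initial set in a random order is familiar from the Shapley value [Shapley 1953] and from backwards analysis [Seidel 1993].

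The simplification relative to WYP has three sources:

1. We compare $F(r)$ directly with $f(q)$. This removes the sensitivity of $F$, the case analysis, and the transfer from $F$ to $f$.
2. One telescoping sum replaces the scoring identity and the two pigeonhole arguments.
3. A symmetry observation replaces the count of permutations.

## 2 Problem Definition

We recall the model of WYP.

### 2.1 Notation

Let $[n]=\{1,\dots,n\}$ and $H_k=\sum_{j=1}^k 1/j$. Logarithms are natural. Two profiles in $[0,1]^n$ are *$i$-neighbors* if they agree in every coordinate other than $i$. They may be equal.

### 2.2 Basic Set-up

An outcome $O\in\{0,1\}$ is observed after the principal acts. Recommender $i\in[n]$ assigns probability $Q_i$ to $O=1$ and reports $R_i\in[0,1]$. She has a competing incentive $C_i\in\mathbb R$, and gains $C_iA$ from action $A$. The principal's preferred action is $f(Q)$, where $f:[0,1]^n\to\mathbb R_{\ge0}$ is the *target decision function*. We take $f$ to be bounded, which is exactly the condition for the quantities $\Lambda_f$ of Section 3 to be finite. Continuity is not assumed.

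### 2.3 An Elicitation Mechanism

**Definition 1 (Mechanism).** A mechanism with budget $\beta>0$ consists of a decision rule $F:[0,1]^n\to\mathbb R_{\ge0}$ and payments $\mathrm{pay}_i(r,o)\ge0$, with $\sum_i\mathrm{pay}_i(r,o)\le\beta$ for all $r$ and $o$. Payments are *strictly proper*: whatever the others report, a recommender with belief $p$ uniquely maximizes her expected payment by reporting $p$.

At report profile $r$, the expected payment of recommender $i$ under belief $p$ is
$$u_i(r,p)=\mathrm{pay}_i(r,0)+p\,s_i(r),\qquad\text{where}\quad s_i(r):=\mathrm{pay}_i(r,1)-\mathrm{pay}_i(r,0).$$
We call $s_i(r)$ her *slope*. Adding the budget constraints for the two outcomes gives
$$\sum_{i\in[n]}|s_i(r)|\le2\beta\qquad\text{for every } r. \tag{1}$$

### 2.4 The Elicitation Game with Intrinsic Competing Incentives

A recommender's type consists of a signal, a subjective model of the outcome given all signals, and her competing incentive. The signal and the model determine her posterior $Q_i$. Types are drawn from a product prior $D$, which the recommenders know and the principal does not. The prior *satisfies* $\gamma$ if $\sum_i|C_i|\le\gamma$ on its support. Reports are simultaneous, and recommender $i$ receives $\mathrm{pay}_i(R,O)+C_iF(R)$. The solution concept is Bayes-Nash equilibrium (BNE), with mixed strategies allowed.

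We only need *point priors*, under which signals are constant, $Q=q$ and $C=c$. Under such a prior, the reports in any BNE form a mixed Nash equilibrium of the game with payoffs $u_i(r,q_i)+c_iF(r)$.

## 3 Manipulation due to Intrinsic Competing Incentives

We first state the general lower bounds, whose proofs are in Appendix A, and then apply them to bounded-linear targets.

### 3.1 Lower Bounds on Manipulation

#### 3.1.1 Sensitivity of Target Decision Functions

WYP measure the responsiveness of $f$ by moving recommenders one at a time, in random order.

**Definition 2 (Random walk).** Let $k\in[n]$ and $\delta\in(0,1]$. A *$(k,\delta)$-walk* is specified by a set $\mathcal K\subseteq[n]$ of size $k$ and random vectors $X^0\in[0,1]^n$ and $Z\in[-\delta,\delta]^n$ with $X^0+Z\in[0,1]^n$. Let $\Theta^1,\dots,\Theta^k$ be a uniformly random ordering of $\mathcal K$, independent of $(X^0,Z)$. For $j\in[k]$, the profile $X^j$ is obtained from $X^{j-1}$ by adding $Z_{\Theta^j}$ to coordinate $\Theta^j$.

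**Definition 3 (Sensitivity).** The *sensitivity function* and the *sensitivity* of $f$ are
$$\Lambda_f(k,\delta):=\sup_{(k,\delta)\text{-walks}}\mathbb E\sum_{j=1}^k\bigl|f(X^j)-f(X^{j-1})\bigr|,\qquad \Delta_f:=\sup_{k\in[n],\,\delta\in(0,1]}\frac{\Lambda_f(k,\delta)^2}{k\delta\log(3k)}.$$

WYP write maxima here. We use suprema, so that nothing has to be attained.

#### 3.1.2 General Lower Bound on Manipulation

**Theorem 1 (Wüthrich, York and Parkes).** *Fix a target $f$, a mechanism with budget $\beta>0$, and $\gamma>0$. There is a prior satisfying $\gamma$, with beliefs $Q$, such that in every BNE, with probability 1,*
$$|F(R)-f(Q)|\ \ge\ \frac1{16}\sup_{k\in[n],\,\delta\in(0,1]}\frac{\Lambda_f(k,\delta)^2}{k\delta\frac\beta\gamma\log(3k)+k\Lambda_f(k,\delta)}. \tag{2}$$
*If $\Delta_f<\infty$ and $\gamma/\beta$ is below a positive threshold that depends only on $f$, the prior can be chosen so that also*
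$$|F(R)-f(Q)|\ \ge\ \frac1{16}\cdot\frac\gamma\beta\cdot\Delta_f. \tag{3}$$

The original form of (3) subtracts a term $\mathcal O(\gamma^2)$ as $\gamma\to0$. The proof below shows that this term can be dropped.

#### 3.1.3 A Lower Bound without the Logarithm

A mechanism can concentrate its budget on the recommender who is moving during the first and last few steps of a walk. In the middle of the walk, too many recommenders could be moving for this to be possible. Treating all steps alike produces the logarithm in (2). Treating them separately gives the following bound.

**Theorem 2.** *Fix a target $f$, a mechanism with budget $\beta>0$, $\gamma>0$, $k\in[n]$ and $\delta\in(0,1]$. There is a prior satisfying $\gamma$, with beliefs $Q$, such that in every BNE, with probability 1,*
$$|F(R)-f(Q)|\ \ge\ \frac{\Lambda_f(k,\delta)^2}{128\,k\delta\frac\beta\gamma+4k\Lambda_f(k,\delta)}.$$

### 3.2 Bounded-Linear Target Decision Functions

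Write $[x]_a$ for $x$ clipped to the interval $[-a,a]$.

**Definition 4 (Bounded-linear target, after WYP).** A target is *bounded-linear* if
$$f(q)=\bar f+\Bigl[\frac\ell m\sum_{i\in\mathcal M}[q_i-t]_\alpha\Bigr]_\tau,$$
where $\mathcal M\subseteq[n]$ has size $m\ge1$, $\bar f\in\mathbb R$, $t\in[\frac1{10},\frac9{10}]$, $\alpha\in(0,1]$, $|\ell|\le\sqrt m/\alpha$ and $\tau\ge\alpha|\ell|/10$.

For these targets, WYP (Theorem 3) prove the following upper bound. Under their *adaptive-payment mechanism* with budget $\beta$, for every prior satisfying $\gamma$ and in every BNE, with probability 1,
$$|F(R)-f(Q)|\le12\cdot\frac\gamma\beta\cdot\frac{\alpha\ell^2}{m}.$$
We quote this only for comparison. Their lower bound has leading coefficient $1/(640\log(3m))$ in place of $12$. Theorem 2 removes the dependence on $m$.

**Theorem 3.** *Fix a bounded-linear target $f$, a mechanism with budget $\beta>0$, and $\gamma>0$. There is a prior satisfying $\gamma$, with beliefs $Q$, such that in every BNE, with probability 1,*
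$$|F(R)-f(Q)|\ \ge\ \frac{1}{640+20|\ell|\gamma/\beta}\cdot\frac\gamma\beta\cdot\frac{\alpha\ell^2}{m}.$$

*Proof.* Take $\mathcal K=\mathcal M$, and let $X^0_i=t-\alpha/10$ and $Z_i=\alpha/5$ for all $i$. The walk stays in the cube $\{q:|q_i-t|\le\alpha/10\text{ for all }i\}\subseteq[0,1]^n$, on which neither clipping changes its argument. Each step therefore changes $f$ by $\alpha|\ell|/(5m)$, so $\Lambda_f(m,\alpha/5)\ge\alpha|\ell|/5$. The bound in Theorem 2 increases with $\Lambda_f$. Substituting $k=m$, $\delta=\alpha/5$ and this estimate gives the claim. ∎

Whenever $\gamma|\ell|\le\beta$, the coefficient in Theorem 3 is at least $1/660$. In this range the adaptive-payment mechanism is optimal up to a universal constant, for any number of recommenders.

## 4 Conclusion

The lower bound of Wüthrich, York and Parkes follows from one best-response comparison, a telescoping sum, and the symmetry of a random order. The argument never analyzes the decision rule on its own, which is why arbitrary rules cause no extra work. It also shows that the logarithm can be removed from the bound. For bounded-linear targets and small incentives, the optimal error has order $\frac\gamma\beta\cdot\frac{\alpha\ell^2}{m}$. We leave open whether Theorem 2 is tight for general targets.

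## A Proofs

### A.1 Proof of Theorem 1

Fix $f$, the mechanism and $\gamma$. For $i$-neighbors $q$ (the beliefs) and $r$ (the reports), define the *forced error*
$$E_i(q,r):=|F(r)-f(q)|-\frac1\gamma\,(r_i-q_i)\bigl(s_i(r)-s_i(q)\bigr).$$
Let $\varepsilon$ be its supremum over all $i$ and all $i$-neighbors $q,r$. Taking $r=q$ shows that $\varepsilon\ge0$.

**Lemma 1.** *For any $i$-neighbors $q,r$ there is a point prior satisfying $\gamma$, with $Q=q$, such that in every BNE, $|F(R)-f(q)|\ge E_i(q,r)$ with probability 1.*

*Proof.* Give recommender $i$ the incentive $c\in\{-\gamma,\gamma\}$ for which $c\,(F(r)-f(q))=\gamma|F(r)-f(q)|$. Give everyone else incentive $0$. By strict properness, the others report truthfully. So with probability 1, $R$ is an $i$-neighbor of $q$ that recommender $i$ likes at least as much as $r$. Hence
$$\begin{aligned}
c\,(F(r)-F(R))&\le u_i(R,q_i)-u_i(r,q_i)\\
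&\le u_i(q,q_i)-u_i(r,q_i)&&\text{(properness at belief }q_i)\\
&=u_i(q,r_i)-u_i(r,r_i)+(r_i-q_i)\bigl(s_i(r)-s_i(q)\bigr)\\
&\le(r_i-q_i)\bigl(s_i(r)-s_i(q)\bigr)&&\text{(properness at belief }r_i).
\end{aligned}$$
Subtracting this from $c\,(F(r)-f(q))=\gamma|F(r)-f(q)|$ gives $c\,(F(R)-f(q))\ge\gamma E_i(q,r)$. Since $|c|=\gamma$, the claim follows. ∎

By Lemma 1, every number strictly below $\varepsilon$ is a valid lower bound on the equilibrium error for some prior. It therefore suffices to show that $\varepsilon$ exceeds the claimed bounds, and we may assume $\varepsilon<\infty$.

**Lemma 2.** *For any $i$-neighbors $a,b$ and any integer $J\ge1$,*
$$|f(b)-f(a)|\le2J\varepsilon+\frac{b_i-a_i}{2J\gamma}\bigl(s_i(b)-s_i(a)\bigr).$$

*Proof.* For $h=0,\dots,2J$, let $z^h=a+\frac h{2J}(b-a)$. Put $A_h=f(z^h)$ for even $h$ and $A_h=F(z^h)$ for odd $h$. Of two consecutive points, take the even one as $q$ and the odd one as $r$. The product $(r_i-q_i)(s_i(r)-s_i(q))$ is symmetric in $q$ and $r$, so $E_i(q,r)\le\varepsilon$ reads
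$$|A_h-A_{h-1}|\le\varepsilon+\frac{b_i-a_i}{2J\gamma}\bigl(s_i(z^h)-s_i(z^{h-1})\bigr).$$
Sum over $h=1,\dots,2J$. The slopes telescope, while $A_0=f(a)$ and $A_{2J}=f(b)$. ∎

*Proof of Theorem 1.* Consider step $j$ of a $(k,\delta)$-walk, and condition on $(X^0,Z)$. The set $\{\Theta^1,\dots,\Theta^j\}$ determines $X^j$, and given this set, $\Theta^j$ is uniform among its $j$ members. Likewise, the set $\{\Theta^1,\dots,\Theta^{j-1}\}$ determines $X^{j-1}$, and given this set, $\Theta^j$ is uniform among the other $k+1-j$ members of $\mathcal K$. By (1),
$$\mathbb E\,|s_{\Theta^j}(X^j)|\le\frac{2\beta}{j},\qquad\mathbb E\,|s_{\Theta^j}(X^{j-1})|\le\frac{2\beta}{k+1-j}.$$
Apply Lemma 2 to the $\Theta^j$-neighbors $X^{j-1}$ and $X^j$, which differ by at most $\delta$. For every integer $J\ge1$,
$$\mathbb E\,|f(X^j)-f(X^{j-1})|\le2J\varepsilon+\frac{\delta\beta}{J\gamma}\,w_j,\qquad w_j:=\frac1j+\frac1{k+1-j}. \tag{4}$$
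The right side does not depend on $(X^0,Z)$, so (4) also holds unconditionally.

Write $\Lambda=\Lambda_f(k,\delta)$. Summing (4) over $j$ and taking the supremum over walks gives
$$\Lambda\le2kJ\varepsilon+\frac{2\delta\beta H_k}{J\gamma}.$$
If $\Lambda>0$, choose $J=\lceil4\delta\beta H_k/(\gamma\Lambda)\rceil$. The last term is then at most $\Lambda/2$, so
$$\varepsilon\ \ge\ \frac{\Lambda}{4kJ}\ \ge\ \frac1{16}\cdot\frac{\Lambda^2}{k\delta\frac\beta\gamma H_k+\frac14k\Lambda}. \tag{5}$$

It remains to compare (5) with the stated bounds. If $\Lambda_f$ vanishes identically, both bounds are zero and there is nothing to prove. Otherwise, let $\rho=\max_{k\in[n]}H_k/\log(3k)$. Since $H_k\le1+\log k<\log(3k)$, we have $\frac14<1/\log3\le\rho<1$. The right side $B$ of (2) is positive and finite, and (5) gives $\varepsilon\ge B/\rho>B$. This proves (2).

For (3), use $\rho<1$ to fix $k$ and $\delta$ with $\Lambda^2/(k\delta H_k)>\Delta_f$. The right side of (5) equals
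$$\frac{\gamma}{16\beta}\cdot\frac{\Lambda^2}{k\delta H_k+\frac{\gamma}{4\beta}k\Lambda}.$$
This exceeds $\frac{\gamma}{16\beta}\Delta_f$ once $\gamma/\beta$ is below a threshold that depends only on $f$. Then $\varepsilon$ exceeds the larger of the two bounds, so a single prior gives both (2) and (3). ∎

### A.2 Proof of Theorem 2

*Proof.* Keep the notation above. We may assume $\Lambda>0$ and $\varepsilon<\infty$. For $\lambda>0$, apply (4) at step $j$ with $J=\lceil\lambda\sqrt{w_j}\,\rceil$. This gives
$$\mathbb E\,|f(X^j)-f(X^{j-1})|\le2\varepsilon+\Bigl(2\lambda\varepsilon+\frac{\delta\beta}{\lambda\gamma}\Bigr)\sqrt{w_j}.$$
Since $\sum_j\sqrt{w_j}\le2\sum_{j=1}^kj^{-1/2}<4\sqrt k$, summing over $j$ and taking the supremum over walks yields
$$\Lambda<2k\varepsilon+8\sqrt k\,\lambda\varepsilon+\frac{4\sqrt k\,\delta\beta}{\lambda\gamma}.$$
Choose $\lambda=8\sqrt k\,\delta\beta/(\gamma\Lambda)$, so that the last term equals $\Lambda/2$. Rearranging,
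$$\varepsilon>\frac{\Lambda^2}{128\,k\delta\frac\beta\gamma+4k\Lambda},$$
and Lemma 1 supplies the prior. ∎
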